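\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Ball}{\mathbb B}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\op}{\mathrm{op}}

\title[Annealing below the algorithmic threshold]{Simulated annealing
arbitrarily far below\\ the algorithmic threshold}
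\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare simulated annealing with the best stable optimization algorithm in
spherical spin glasses with two species. For every $\varepsilon>0$, we exhibit
an open set of polynomial mixtures on which Langevin dynamics reaches at most a
fraction $\varepsilon$ of the algorithmic threshold, an energy that message
passing attains efficiently. The bound is uniform over all cooling schedules,
includes gradient flow, and holds up to times of order $\log N$. For a second
family of mixtures, symmetric in the two species, it also holds for schedules
that reheat. The proof uses interactions of high degree, which are felt only at
overlaps close to $1$. We arrange them into two terms that no stable algorithm
can optimize together, and we show that cooling commits the dynamics to the less
valuable one.
\end{abstract}

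\maketitle

\tableofcontents

\section{Introduction}

One of the main questions about a mean-field spin glass is how well its
Hamiltonian can be optimized in a reasonable time. There are two natural
methods to compare. The physical one couples the system to a heat bath and
lowers the temperature. This is simulated annealing \cite{KGV}, which for
spherical spins means Langevin dynamics with a decreasing temperature. The
algorithmic one allows any efficient procedure whose output depends stably on
the disorder. The best energy available to such procedures is an explicit
constant $\ALG$, called the algorithmic threshold. Annealing for a bounded time
is itself stable, so it cannot exceed $\ALG$. This paper concerns whether it
reaches $\ALG$.

The physical theory begins with Cugliandolo and Kurchan \cite{CK}, who predicted
that the dynamics of the pure spherical $p$-spin model approaches a threshold
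energy short of the ground state. Folena, Franz, and Ricci-Tersenghi found that
mixed models behave differently, with a limiting energy that depends on the
thermal history \cite{FFR}. El Alaoui and Montanari observed numerically that
message passing appears to beat the threshold energy of Glauber dynamics in the
Ising $3$-spin model \cite{EM}. Recently, Lang, Citro, Leuzzi, and
Ricci-Tersenghi used an aging ansatz to predict that gradient flow attains
$\ALG$ in some spherical mixtures and misses it in others \cite{LCLR}.

On the algorithmic side, the rigorous picture for spherical models is complete.
Subag's Hessian ascent \cite{Subag} and the message passing algorithm of El
Alaoui, Montanari, and Sellke \cite{EMS} attain $\ALG$, and Huang and Sellke
proved that Lipschitz algorithms cannot do better \cite{HS1,HS2}. Huang and
Sellke also determined $\ALG$ for models with several species and gave
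algorithms attaining it \cite{HS2,HS3}.

Less is known about the dynamics. Ben Arous, Dembo, and Guionnet proved the
Cugliandolo--Kurchan equations \cite{BDG}, but these are difficult to analyze at
large times. Ben Arous, Gheissari, and Jagannath obtained explicit energy bounds
from differential inequalities \cite{BGJ}, and Gamarnik, Jagannath, and Wein
used stability to keep the dynamics away from the ground state \cite{GJW}. The
closest result to ours is due to Sellke \cite{Sellke}, who proved that
low-temperature Langevin dynamics does reach $\ALG$ in pure models and noted
that the proof covers pure models with several species. For mixtures, his lower
bound and the upper bound $\ALG$ do not match. The energy obtained by annealing
is posed as an open problem in \cite[Problem~1.11]{HMRW}. Failures of local
Markov chains are known in planted problems, going back to \cite{Jerrum}, but
there the target is a hidden signal.

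One possible obstruction is symmetry. Huang and Sellke discovered that the
optimal algorithm for two exchangeable species may have to treat them
differently \cite[Section~1.4]{HS2}. This points to a gap for any dynamics that
preserves the symmetry. It gives no information about neighboring models, where
a small bias has arbitrarily long to grow.

To our knowledge, annealing has not been shown to miss $\ALG$ on an open set of
mixtures, for any number of species. The difficulty is that one must control
every schedule at all large times, including the aging regime. We prove such a
separation for two species, and we show that the ratio of the two energies can
be arbitrarily small. Thus annealing is not an optimal stable algorithm for
spherical spin glasses, even up to a constant factor. We do not settle the case
of one species, where the predictions of \cite{LCLR} remain unproved.

Our construction takes its main idea from Aronow and Lopatto \cite{AL}. They use
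the fact that a monomial $q^p$ of large degree is visible only in a thin window
near $q=1$. By adding monomials whose windows are separated, they create one new
level of replica symmetry breaking at a time while preserving the earlier ones.
We use this separation of scales in two ways. Monomials with disjoint windows
contribute additively to $\ALG$, which gives a term of small variance and large
algorithmic value. With two species, the windows become rectangles near $(1,1)$.
Two such rectangles can be placed so that no algorithm can take advantage of
both.

\subsection{Main results}

Fix an integer $\ell\geq1$, and set $\ell_1=1$, $\ell_2=\ell$, and
$n_s=\ell_sN$ for $s\in\{1,2\}$. The configuration space is
\[
 \Sigma_N=\bigl\{\sigma=(\sigma_1,\sigma_2)\in\R^{n_1}\times\R^{n_2}:
 |\sigma_1|^2=n_1,\ |\sigma_2|^2=n_2\bigr\},
\]
and $\Ball_N$ denotes the corresponding product of balls. We write
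$\hat\sigma_s=\sigma_s/\sqrt{n_s}$, and we define the overlaps
$R_s(\sigma,\sigma')=\hat\sigma_s\cdot\hat\sigma_s'$ and $R=(R_1,R_2)$.

A \emph{mixture} is a polynomial
$\xi(q_1,q_2)=\sum_{a+b\geq2}c_{a,b}q_1^aq_2^b$ with nonnegative coefficients.
Let $\mathcal C_D$ be the open orthant of mixtures of degree at most $D$ in each
variable whose coefficients are all positive. Given independent tensors
$G=(G_{a,b})$ with independent standard Gaussian entries, the Hamiltonian is
\[
 H(\sigma)=\sqrt N\sum_{a,b}\sqrt{c_{a,b}}\,
 \bigl\langle G_{a,b},\hat\sigma_1^{\otimes a}\otimes\hat\sigma_2^{\otimes b}
 \bigr\rangle,
 \qquad
 \E H(\sigma)H(\sigma')=N\xi\bigl(R(\sigma,\sigma')\bigr).
\]
Our convention is to maximize $H$. The threshold $\ALG=\ALG(\xi,\ell)$ is the
supremum of the numbers $E$ for which there are maps from $G$ to $\Ball_N$, with
Lipschitz constant bounded in $N$, whose output satisfies $H\geq EN$ with
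probability tending to one. Every energy below $\ALG$ is attained by an
efficient algorithm \cite[Theorems~1 and~2]{HS2}. That paper normalizes by
$n_1+n_2$ in place of $N$, which does not affect ratios of energies.

A \emph{schedule} is a bounded measurable function
$T\colon[0,\infty)\to[0,\infty)$, which may depend on $N$. It is a \emph{cooling
schedule} if it is nonincreasing. Let $\nabla=(\nabla_1,\nabla_2)$ and $\Delta$
be the Riemannian gradient and Laplacian on $\Sigma_N$. Langevin dynamics with
schedule $T$ is the diffusion with generator $\nabla H\cdot\nabla+T(t)\Delta$,
namely
\begin{equation}\label{eq:langevin}
 \mathrm d\sigma_s=\Bigl(\nabla_sH(\sigma)-T(t)\frac{n_s-1}{n_s}\sigma_s\Bigr)\dd t
 +\sqrt{2T(t)}\,\bigl(I-\hat\sigma_s\hat\sigma_s^\top\bigr)\dd W_s,
\end{equation}
where $W=(W_1,W_2)$ is a standard Brownian motion. The initial point $\sigma(0)$
is uniform on $\Sigma_N$, and $G$, $\sigma(0)$, and $W$ are independent. Cooling
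schedules include every constant temperature, every quench, and gradient flow,
which is the case $T=0$.

The following two theorems are proved in Section~\ref{s:main-proofs}.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$, there exist integers $\ell$ and $D$ and a nonempty
open set $\mathcal O\subset\mathcal C_D$ with the following property. For every
$\xi\in\mathcal O$, there exists $c>0$ such that
\begin{equation}\label{eq:main}
 \lim_{N\to\infty}\ \sup_T\ \sup_{0\leq t\leq c\log N}
 \Pb\Bigl(\frac{H(\sigma(t))}N\geq\varepsilon\,\ALG\Bigr)=0,
\end{equation}
where the first supremum is over all cooling schedules.
\end{theorem}

In particular, the conclusion holds in the usual order of limits, in which
$N\to\infty$ first and the running time then tends to infinity.
Theorem~\ref{thm:barrier} gives the mixtures and both energies explicitly. The
species in Theorem~\ref{thm:main} have different sizes, and no symmetry is used.
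The second theorem is a quantitative form of the symmetry breaking of
\cite{HS2}. It applies to a single mixture, but it allows reheating.

\begin{theorem}\label{thm:symmetric}
Let $\ell=1$. For every $\varepsilon>0$, there exist a mixture satisfying
$\xi(q_1,q_2)=\xi(q_2,q_1)$ and a constant $c>0$ for which \eqref{eq:main} holds
with the first supremum taken over all schedules.
\end{theorem}

\subsection{Ideas of the proof}\label{s:ideas}

We make no attempt to describe the aging regime. Instead, we find a barrier that
the dynamics cannot cross, however long it runs within the range of the theorem.
Up to a small perturbation, the Hamiltonian is $H=A+B$, where $A$ and $B$ are
independent with mixtures
\[
 \xi_A=(q_1q_2)^p,
 \qquad
 \xi_B=\frac{q_2^{\ell^2p}}{\ell^4J}\sum_{j=1}^Jq_1^{2^j},
 \qquad p=2^J.
\]
Here $\ell$ is large and $J$ is exponentially large in $\ell$. Let $e_A$ and
$e_B$ be the expected values of $A/N$ and $B/N$ at the output of an algorithm.
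Figure~\ref{fig:barrier} shows the geometry behind the three steps below.

\begin{figure}[tbp]
\centering
\begin{tikzpicture}[x=1cm,y=0.7cm,>=Latex]
 \fill[gray!20] (0,0) -- (6,0) -- (6,0.6) -- (0.9,0.6) -- (0.9,4.8)
   -- (0,4.8) -- cycle;
 \draw[->] (0,0) -- (6.6,0) node[right] {$e_A$};
 \draw[->] (0,0) -- (0,5.3) node[above] {$e_B$};
 \draw[dashed] (3.4,0) -- (0,3.4);
 \draw[->,thick] (0,0) .. controls (2,0.25) .. (4.9,0.3);
 \fill (0.3,4.4) circle (1.5pt);
 \node[right] at (0.95,4.4) {\small message passing};
 \node[above] at (4.9,0.6) {\small annealing};
\end{tikzpicture}
\caption{The energy pairs of stable algorithms lie in the shaded region (not to
scale). Annealing stays in the horizontal arm until it has crossed the dashed
line of constant total energy. Cooling then keeps it beyond that line, where the
two arms are disconnected.}
\label{fig:barrier}
\end{figure}

\emph{Step 1: Make $B$ valuable.}
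The term $B$ has variance only $\ell^{-4}N$. However, once $\sigma_2$ is fixed,
each of its $J$ monomials acts on its own dyadic window of $1-q_1$ and adds a
constant multiple of its standard deviation to the threshold. Hence
$\ALG\geq\sqrt J/(6\ell^2)$, which is exponentially large in $\ell$. This is
shown in Section~\ref{s:scales}.

\emph{Step 2: Show that $A$ and $B$ exclude each other.}
Run a stable algorithm on correlated inputs, and lower the correlation from $1$.
The overlap of two outputs moves continuously from $(1,1)$ to $(0,0)$, so it
reaches one of the two inner sides of the rectangle
\[
 1-q_1\leq\frac\ell p,\qquad 1-q_2\leq\frac1{\ell p}.
\]
On the first side, the values of $A$ at different outputs are nearly
independent, although $\sigma_2$ has hardly moved. The large species then
contributes almost nothing to $A$, and $e_A\leq C\sqrt{\log\ell}$. On the second
side, the factor $q_2^{\ell^2p}$ makes the values of $B$ nearly independent. Then
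$B$ gains nothing from its many scales, and $e_B\leq1/2$. The general estimate
is in Section~\ref{sec:stability}, and it is applied in
Section~\ref{s:exclusion}.

\emph{Step 3: Show that cooling chooses $A$.}
Let $NS(t)$ be the mutual information between the disorder and $\sigma(t)$.
While $S\leq\ell/12$, the small variance of $B$ keeps $e_B$ small. In the same
range, the gradient in the large species remains of its typical size. We deduce
that the free energy is of order $\sqrt\ell$ by the time $S$ reaches $\ell/12$.
Cooling cannot decrease the free energy, so the total energy stays at least of
this order afterward. This is proved in Section~\ref{sec:entropy}.

Now suppose that $e_B=1$ at some time. Step~3 makes the total energy at least of
order $\sqrt\ell$, while Step~2 makes it at most of order $\sqrt{\log\ell}$. So
$e_B$ never equals $1$, and by continuity it stays below $1$.

The argument needs two species because it rests on a choice of which species to
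fix first. With one species, terms of very different degrees can be optimized
one after the other, and Step~2 has no counterpart.

\section{Stability and correlated copies}\label{sec:stability}

This section bounds the energy of a stable algorithm in terms of the overlaps
between its outputs on correlated inputs. Arguments with many correlated outputs
go back to Gamarnik and Sudan \cite{GS} and Rahman and Vir\'ag \cite{RV}. The use
of overlap concentration and of the function $\Phi$ below follows Huang and
Sellke \cite{HS1,HS2}. Their theorem bounds only the total energy, whereas we
need to bound different terms using the same $\Phi$.

When $\xi$ is written as a sum of mixtures, we realize $H$ as a sum of
independent Hamiltonians with those mixtures. We call them \emph{summands} and
let $G$ collect all their tensors. This does not change the joint law of $H$ and
the dynamics. We also write $\sigma_s(0)=\sqrt{n_s}\,g_s/|g_s|$ with
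$g=(g_1,g_2)$ standard Gaussian. After expanding $W$ in an orthonormal basis, the
input $(G,g,W)$ becomes a sequence $Z$ of independent standard Gaussian
variables. We write $\|z\|$ for the Euclidean norm of a square-summable sequence
$z$.

Except in Appendix~\ref{app:stability}, the letter $C$ denotes a universal
constant that may change between occurrences.

\subsection{Stable maps}

\begin{definition}\label{def:stable}
A random point $X=X(Z)\in\Sigma_N$ is \emph{$\delta$-stable} if $\E X=0$ and
there is a map $f=f(Z)\in\Ball_N$ such that $\E|X-f|^2\leq\delta N$ and, for
every square-summable $z$,
\[
 |f(Z+z)-f(Z)|\leq\sqrt{\delta N}\,\|z\|\quad\text{almost surely}.
\]
\end{definition}

The stability of Langevin dynamics on bounded time intervals is known in several
forms \cite{GJW,HS1,Sellke}. We need a version that is uniform in the schedule,
which we prove in Appendix~\ref{app:stability}.

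\begin{proposition}\label{prop:stability}
For every $\ell$ and every mixture $\xi$, there exist $c>0$ and $N_0$ such that
the following holds for all $N\geq N_0$, all schedules, and all
$0\leq t\leq c\log N$. The point $\sigma(t)$ is $N^{-1/2}$-stable, and
$\Var(H(\sigma(t))/N)\leq N^{-1/4}$.
\end{proposition}

Let $\tilde Z^0,\tilde Z^1,\ldots$ be independent copies of $Z$. For
$\rho\in[0,1]$ and $i\geq1$, set
\[
 Z^i=\sqrt\rho\,\tilde Z^0+\sqrt{1-\rho}\,\tilde Z^i,
 \qquad X^i=X(Z^i),
 \qquad \Phi_s(\rho)=\E R_s(X^1,X^2).
\]

\begin{lemma}\label{lem:overlap}
If $X$ is $\delta$-stable, then each $\Phi_s$ is continuous on $[0,1]$, with
$\Phi_s(0)=0$ and $\Phi_s(1)=1$. Moreover, $\Var R_s(X^1,X^2)\leq16\delta$ for
every $\rho$.
\end{lemma}

\begin{proof}
Let $X_s^{[j]}$ be the projection of $X_s$ onto the $j$th Wiener chaos. Then
$\Phi_s(\rho)=n_s^{-1}\sum_{j\geq0}\rho^j\E|X_s^{[j]}|^2$. The first assertions
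follow from $X_s^{[0]}=\E X_s=0$ and $|X_s|^2=n_s$.

A shift of $(\tilde Z^0,\tilde Z^1,\tilde Z^2)$ by a sequence of norm one moves
each of $Z^1$ and $Z^2$ by at most one. Since $f\in\Ball_N$ and $n_s\geq N$, the
function $R_s(f(Z^1),f(Z^2))$ is therefore $2\sqrt\delta$-Lipschitz. By the
Gaussian Poincar\'e inequality \cite[Chapter~5]{Bogachev}, its standard deviation
is at most $2\sqrt\delta$. It differs from $R_s(X^1,X^2)$ by at most
$2\sqrt\delta$ in $L^2$, which gives the variance bound.
\end{proof}

\subsection{An energy bound from correlated copies}

Let $V$ be a summand with mixture $\xi_V$ of degree at most $D_s$ in $q_s$, and
set $v=\xi_V(1,1)$. Since $1-q_1^aq_2^b\leq a(1-q_1)+b(1-q_2)$ on $[-1,1]^2$, we
have
\[
 \E\bigl(V(\sigma)-V(\sigma')\bigr)^2
 \leq Nv\sum_sD_s|\hat\sigma_s-\hat\sigma_s'|^2.
\]
The right side is the squared increment of the linear process
$\sqrt{Nv}\sum_s\sqrt{D_s}\,g_s\cdot\hat\sigma_s$. Suppose that each
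$\hat\sigma_s$ is confined to a Euclidean ball of radius $r_s$ as $\sigma$ ranges
over a nonempty set $U\subset\Sigma_N$. The Sudakov--Fernique inequality
\cite[Chapter~2]{AT} then gives
\begin{equation}\label{eq:cell}
 \E\sup_UV\leq N\sqrt v\sum_sr_s\sqrt{\ell_sD_s}.
\end{equation}
We may take $U=\Sigma_N$ and $r_s=1$. Together with Gaussian concentration, this
shows that $\sup|V|/N$ is bounded in $L^2$ uniformly in $N$.

The next proposition says that an energy can be large only if the outputs are
still spread over many correlation lengths when their energies decorrelate. Set
$\Lambda(x)=0$ for $x\leq1$ and $\Lambda(x)=\log(3x)$ for $x>1$.

\begin{proposition}\label{prop:copies}
Let $V$ be as above, and fix an integer $k\geq2$ and numbers $\eta>0$,
$\theta_s>0$, and $0<r_s\leq1$. There exists $\delta>0$, independent of $N$,
with the following property. Let $X$ be $\delta$-stable. Suppose that, for some
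$\rho\in[0,1]$, every $q\in[-1,1]^2$ with $\max_s|q_s-\Phi_s(\rho)|\leq\eta$
satisfies
\begin{equation}\label{eq:copies-hyp}
 2(1-q_1)\leq\theta_1^2,\qquad 2(1-q_2)\leq\theta_2^2,\qquad
 |\xi_V(q)|\leq\frac vk.
\end{equation}
Then
\begin{equation}\label{eq:copies}
 \frac{\E V(X)}N\leq\frac14+2\sqrt v\sum_sr_s\sqrt{\ell_sD_s}
 +2\sqrt v\,\biggl(\sum_s\ell_s\Bigl[\frac{\log(3/r_s)}k
 +\Lambda\Bigl(\frac{\theta_s}{r_s}\Bigr)\Bigr]\biggr)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $V^i$ be the summand built from $Z^i$, and define
\[
 Y(\sigma^1,\ldots,\sigma^k)=\frac1k\sum_{i=1}^kV^i(\sigma^i).
\]
Each pair $(V^i,X^i)$ has the law of $(V,X)$, so
$\E V(X)=\E Y(X^1,\ldots,X^k)$. Let $\mathcal T\subset\Sigma_N^k$ be the set of
tuples with $|R_s(\sigma^i,\sigma^j)-\Phi_s(\rho)|\leq\eta$ for all $s$ and all
$i\neq j$.

\medskip
\noindent\emph{Step 1: Reduction to a supremum.}
By Lemma~\ref{lem:overlap} and Chebyshev's inequality, $(X^1,\ldots,X^k)$ lies
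outside $\mathcal T$ with probability at most $16k^2\delta/\eta^2$. In
particular, $\mathcal T$ is nonempty for small $\delta$. By the Cauchy--Schwarz
inequality,
\[
 \E V(X)\leq\E\sup_{\mathcal T}Y
 +2\bigl\|\sup|V|\bigr\|_{L^2}\frac{4k\sqrt\delta}\eta.
\]
We choose $\delta$ so that the last term is at most $N/4$ for every $N$.

\medskip
\noindent\emph{Step 2: Covering.}
The unit sphere of $\R^{n_s}$ is covered by at most $(3/r_s)^{n_s}$ balls of
radius $r_s$. Consider a tuple in $\mathcal T$ for which $\hat\sigma_s^1$ lies in
one of them. By \eqref{eq:copies-hyp}, we have
$|\hat\sigma_s^i-\hat\sigma_s^1|\leq\theta_s$, so every $\hat\sigma_s^i$ lies in
the concentric ball of radius $r_s+\theta_s$. That ball can be covered by at most
$\exp(n_s\Lambda(\theta_s/r_s))$ balls of radius $2r_s$. Indeed, one ball
suffices if $\theta_s\leq r_s$, and the volume bound $(2+\theta_s/r_s)^{n_s}$
applies otherwise. Hence $\mathcal T$ is a union of $M$ nonempty pieces, where
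\[
 \log M\leq N\sum_s\ell_s\bigl[\log(3/r_s)+k\Lambda(\theta_s/r_s)\bigr],
\]
and on each piece every $\hat\sigma_s^i$ is confined to a ball of radius $2r_s$.

\medskip
\noindent\emph{Step 3: The maximum over the pieces.}
Applying \eqref{eq:cell} to each $V^i$, we find that the supremum of $Y$ over one
piece has mean at most $2N\sqrt v\sum_sr_s\sqrt{\ell_sD_s}$. At every point of
$\mathcal T$, the last condition in \eqref{eq:copies-hyp} gives
\[
 \Var Y=\frac N{k^2}\Bigl(kv+\rho\sum_{i\neq j}
 \xi_V\bigl(R(\sigma^i,\sigma^j)\bigr)\Bigr)\leq\frac{2Nv}k.
\]
By Gaussian concentration, the centered supremum over each piece is
sub-Gaussian with variance parameter $2Nv/k$. The expected maximum of $M$ such
variables is at most $(4Nvk^{-1}\log M)^{1/2}$. Combining the three steps gives
\eqref{eq:copies}.
\end{proof}

\section{Two incompatible interactions}\label{sec:model}

We now define the mixtures of Theorem~\ref{thm:main} and carry out the first two
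steps of Section~\ref{s:ideas}. Nothing in this section refers to the dynamics.

\subsection{Mixtures and parameter ranges}

Let $\ell$ be a large integer, and set
\begin{equation}\label{eq:parameters}
 J=\lfloor e^{\ell/4}\rfloor,\qquad p=2^J,\qquad D=\ell^2p,\qquad
 \xi_A=(q_1q_2)^p,\qquad
 \xi_B=\frac{q_2^D}{\ell^4J}\sum_{j=1}^Jq_1^{2^j}.
\end{equation}
The set
\[
 \mathcal O_\ell=\bigl\{\xi_A+\xi_B+\xi_P:
 \xi_P\in\mathcal C_D,\ \xi_P(1,1)<D^{-2}\bigr\}
\]
is a nonempty open subset of $\mathcal C_D$. For $\xi\in\mathcal O_\ell$, we
write $H=A+B+P$ for the corresponding summands. By \eqref{eq:cell},
\begin{equation}\label{eq:P}
 \frac1N\E\sup_{\Sigma_N}P\leq\frac{1+\sqrt\ell}{\sqrt D}\leq1.
\end{equation}
Every $\xi\in\mathcal O_\ell$ also satisfies
\begin{equation}\label{eq:moments}
 \xi(1,1)\leq2,\qquad
 \partial_{q_2}\xi(1,1)\geq p,\qquad
 \sum_{a,b}c_{a,b}(a+b)^2\leq6p^2.
\end{equation}
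For the last bound, the three summands contribute at most $4p^2$,
$(1+\ell^{-2})^2p^2$, and $4$, respectively.

\subsection{Adding the scales}\label{s:scales}

We use one result about algorithms. Consider the one-species model on the ball
of radius $\sqrt N$ in $\R^N$ with covariance $N\zeta$, where $\zeta$ is a
polynomial with nonnegative coefficients and $\zeta(0)=\zeta'(0)=0$. For every
$\eta>0$, there is an efficient algorithm, with Lipschitz constant bounded in
$N$, that reaches energy
\begin{equation}\label{eq:one-species}
 N\Bigl(\int_0^1\sqrt{\zeta''(q)}\dd q-\eta\Bigr)
\end{equation}
with probability tending to one. This is the one-species case of
\cite[Theorem~1]{HS3}. The value was first attained by Subag \cite{Subag}.

\begin{lemma}\label{lem:alg}
Let $\ell\geq1$, $J\geq1$, and $\gamma>0$. Suppose that a mixture satisfies
$c_{2^j,b}\geq\gamma^2$ for some $b$ and all $1\leq j\leq J$. Then
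$\ALG\geq\gamma J/6$.
\end{lemma}

\begin{proof}
Fix a deterministic $\sigma_2$ with $|\sigma_2|^2=n_2$. The monomials indexed by
$(2^j,b)$ then form a one-species model in $\sigma_1$ with
$\zeta(q)=\sum_{j=1}^Jc_{2^j,b}q^{2^j}$. Its tensors are contractions of the
$G_{2^j,b}$ with the unit vector $\hat\sigma_2^{\otimes b}$, so they are standard
Gaussian and $1$-Lipschitz in $G$. We run the algorithm above on this model. The
other monomials of $H$ are independent of the output, and their sum there has
variance at most $N\xi(1,1)$. Hence $\ALG\geq\int_0^1\sqrt{\zeta''}$ by
\eqref{eq:one-species}.

For $a=2^j$ and $q\in[1-1/a,1-1/(2a)]$, we have
\[
 \zeta''(q)\geq\gamma^2a(a-1)\Bigl(1-\frac1a\Bigr)^a\geq\frac{\gamma^2a^2}8.
\]
These $J$ intervals have disjoint interiors, and each contributes at least
$\gamma/(2\sqrt8)\geq\gamma/6$ to the integral.
\end{proof}

\subsection{The exclusion}\label{s:exclusion}

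\begin{proposition}\label{prop:exclusion}
For every sufficiently large $\ell$, there exists $\delta>0$ such that the
following holds for all $N$ and all $\xi\in\mathcal O_\ell$. If $X$ is
$\delta$-stable, then:
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $\E A(X)\leq CN\sqrt{\ell\log\ell}$;
 \item either $\E A(X)\leq CN\sqrt{\log\ell}$ or $\E B(X)\leq N/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:copies} three times, always with
$k=\lfloor e^{\ell/2}\rfloor$ and $\eta=1/(2\ell p)$, and we let $\delta$ be the
smallest of the three resulting constants. All the radii used below lie in
$[D^{-1/2},1]$. For large $\ell$, we therefore have $\log(3/r_s)\leq J$, and
\begin{equation}\label{eq:center}
 \sum_s\ell_s\frac{\log(3/r_s)}k\leq\frac{(1+\ell)J}k\leq1.
\end{equation}
Set $d_s(\rho)=p(1-\Phi_s(\rho))$. By Lemma~\ref{lem:overlap}, these functions
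are continuous, equal to $p$ at $\rho=0$, and equal to $0$ at $\rho=1$. Once
$\rho$ is chosen, $q$ denotes any point of $[-1,1]^2$ with
$\max_s|q_s-\Phi_s(\rho)|\leq\eta$.

\medskip
\noindent\emph{Part (i).}
Choose $\rho$ with $\max\{d_1,d_2\}=\ell$. Then $1-q_s\leq2\ell/p\leq1$ for both
$s$, and $1-q_s\geq\ell/(2p)$ for at least one $s$. Hence
$0\leq\xi_A(q)\leq e^{-\ell/2}\leq1/k$. We take $V=A$, $D_s=p$,
$\theta_s=2\sqrt{\ell/p}$, and $r_s=p^{-1/2}$. By \eqref{eq:copies} and
\eqref{eq:center},
\[
 \frac{\E A(X)}N\leq\frac14+2(1+\sqrt\ell)
 +2\bigl(1+(1+\ell)\log(6\sqrt\ell)\bigr)^{1/2}\leq C\sqrt{\ell\log\ell}.
\]

\medskip
\noindent\emph{Part (ii).}
Choose $\rho$ with $\max\{d_1/\ell,\ell d_2\}=1$. Then $q_1,q_2\geq0$, and the
first two conditions in \eqref{eq:copies-hyp} hold with
\[
 \theta_1=2\sqrt{\frac\ell p},\qquad\theta_2=\frac2{\sqrt{\ell p}}.
\]

Suppose first that $d_1=\ell$. Then $1-q_1\geq\ell/(2p)$, so
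$\xi_A(q)\leq q_1^p\leq1/k$. We take $V=A$, $D_s=p$, $r_1=p^{-1/2}$, and
$r_2=\theta_2$. With this choice, $r_2\sqrt{\ell p}=2$ and
$\Lambda(\theta_2/r_2)=0$, so the size of the second species drops out of
\eqref{eq:copies}. We obtain
\[
 \frac{\E A(X)}N\leq\frac14+6+2\bigl(1+\log(6\sqrt\ell)\bigr)^{1/2}
 \leq C\sqrt{\log\ell}.
\]

Otherwise, $d_2=1/\ell$. Then $1-q_2\geq1/(2\ell p)$, so
$q_2^D\leq e^{-\ell/2}\leq1/k$ and $\xi_B(q)\leq\xi_B(1,1)/k$. We take $V=B$,
$v=\ell^{-4}$, $D_1=p$, $D_2=D$, and $r_s=D_s^{-1/2}$. Then
$\theta_s/r_s=2\sqrt\ell$ for both $s$, and
\[
 \frac{\E B(X)}N\leq\frac14+\frac{2(1+\sqrt\ell)
 +2\bigl(1+(1+\ell)\log(6\sqrt\ell)\bigr)^{1/2}}{\ell^2}\leq\frac12
\]
for large $\ell$.
\end{proof}

\section{Energy and entropy under cooling}\label{sec:entropy}

We next show that the dynamics cannot acquire much information about the
disorder without also acquiring energy. The monotonicity of the free energy is a
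classical tool for annealing (see \cite{Miclo}), and differential inequalities
for the energy of spherical spin glasses were developed in \cite{BGJ}. Here we
close the inequalities by means of the relative entropy.

Throughout this section, $\xi$ is a mixture of degree at most $D$ in each
variable that satisfies \eqref{eq:moments}, and $N\geq30D$.

\subsection{Differential inequalities}

Let $\varrho_t$ be the conditional density of $\sigma(t)$ given $G$, with respect
to the uniform probability measure on $\Sigma_N$. Define
\[
 e(t)=\frac1N\E H(\sigma(t)),\qquad
 S(t)=\frac1N\E\int\varrho_t\log\varrho_t.
\]
Then $e(0)=S(0)=0$ and $S\geq0$. The following standard identities are verified
in Appendix~\ref{app:entropy}.

\begin{lemma}\label{lem:identities}
The functions $e$ and $S$ are locally absolutely continuous. For almost every
$t$, with all fields evaluated at $\sigma(t)$,
\begin{equation}\label{eq:identities}
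 e'=\frac1N\E\bigl[|\nabla H|^2+T\Delta H\bigr],\qquad
 S'\leq-\frac1N\E\Delta H,\qquad
 e'\geq TS'.
\end{equation}
\end{lemma}

The quantity $NS(t)$ is the relative entropy of the law of $(G,\sigma(t))$ with
respect to that of $(G,\sigma(0))$. The Gibbs variational principle therefore
gives
\begin{equation}\label{eq:gibbs}
 \E\phi(G,\sigma(t))\leq NS(t)+\log\E e^{\phi(G,\sigma(0))}
\end{equation}
whenever the left side is defined. Since $\sigma(0)$ is independent of $G$, the
last term can be computed at a fixed point of $\Sigma_N$.

\begin{lemma}\label{lem:entropy-bounds}
If $V$ is $H$ or one of its summands, and $v=\xi_V(1,1)$, then
\begin{equation}\label{eq:transport}
 |\E V(\sigma(t))|\leq N\sqrt{2vS(t)}.
\end{equation}
Moreover, for almost every $t$,
\begin{equation}\label{eq:differential}
 S'\leq4p\sqrt S,
 \qquad\text{and}\qquad
 e'\geq\frac p2-4pT\sqrt S\quad\text{if }S\leq\frac\ell{12}.
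\end{equation}
\end{lemma}

\begin{proof}
At a fixed point, $V$ is a centered Gaussian variable with variance $Nv$. Taking
$\phi=\lambda V$ in \eqref{eq:gibbs} and optimizing over $\lambda\in\R$ gives
\eqref{eq:transport}.

The same argument applies to $\Delta H$ once its variance is bounded. The
monomial $H_{a,b}$ of $H$ lies in the span of products of spherical harmonics of
degrees at most $a$ and $b$. On this span, the eigenvalues of $-\Delta$ are at
most
\[
 \frac{a(a+n_1-2)}{n_1}+\frac{b(b+n_2-2)}{n_2}\leq1.1\,(a+b).
\]
By rotational invariance, at every point $\sigma$,
\[
 \E\bigl(\Delta H_{a,b}(\sigma)\bigr)^2=\E\int(\Delta H_{a,b})^2
 \leq1.21\,(a+b)^2\,\E\int H_{a,b}^2=1.21\,(a+b)^2c_{a,b}N.
\]
The monomials are independent, so \eqref{eq:moments} gives
$\Var\Delta H(\sigma)\leq8p^2N$. Hence
\begin{equation}\label{eq:laplacian}
 |\E\Delta H(\sigma(t))|\leq4pN\sqrt{S(t)}.
\end{equation}

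At a fixed point, $\nabla_2H$ is an isotropic Gaussian vector of dimension
$n_2-1$, whose coordinates have variance
$\kappa=\partial_{q_2}\xi(1,1)/\ell\geq p/\ell$. For
$\phi=-|\nabla_2H|^2/(2\kappa)$, the last term in \eqref{eq:gibbs} equals
$-\frac12(n_2-1)\log2$. Since $n_2\geq30$, we have
$(n_2-1)\log2\geq\frac23\ell N$. If $S(t)\leq\ell/12$, it follows that
\begin{equation}\label{eq:gradient}
 \E|\nabla H(\sigma(t))|^2\geq\kappa\Bigl(\frac23\ell N-2NS(t)\Bigr)
 \geq\frac{pN}2.
\end{equation}
Inserting \eqref{eq:laplacian} and \eqref{eq:gradient} into
\eqref{eq:identities} proves \eqref{eq:differential}.
\end{proof}

\subsection{A lower bound on the energy}

The following proposition is the only place where the schedule must be monotone.

\begin{proposition}\label{prop:energy}
For every cooling schedule and every $t\geq0$, either $S(t)\leq\ell/12$ or
$e(t)\geq10^{-4}\sqrt\ell$.
\end{proposition}

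\begin{proof}
Write $u=\sqrt S$, and define the free energy $\mathcal F=e-TS$. Suppose that
$S(t)>\ell/12$. Let $t_1<t$ be the first time at which $u$ equals
$u_1=\sqrt{\ell/12}$.

\medskip
\noindent\emph{Step 1: Monotonicity of the free energy.}
Let $t'\leq t''$, and let $m$ be a constant with $S\geq m$ on $[t',t'']$. We
integrate the inequality $e'\geq TS'$ by parts. Since $T$ is nonincreasing, the
Stieltjes integral of $S-m$ against $-\mathrm dT$ is nonnegative, and so
\begin{equation}\label{eq:parts}
 e(t'')-T(t'')\bigl(S(t'')-m\bigr)\geq e(t')-T(t')\bigl(S(t')-m\bigr).
\end{equation}
Taking $m=0$ shows that $\mathcal F$ is nondecreasing. Since $\mathcal F(0)=0$,
we have
\begin{equation}\label{eq:second-law}
 e\geq Tu^2\geq0
\end{equation}
at all times.

\medskip
\noindent\emph{Step 2: The bound $e\geq u/16$ on $[0,t_1]$.}
Consider an open subinterval of $[0,t_1]$ on which $e<u/16$. By
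\eqref{eq:second-law}, we have $u>0$ and $Tu<1/16$ there. Then
\eqref{eq:differential} gives $e'\geq p/4$ and $u'\leq2p$ almost everywhere, so
$e-u/16$ is increasing on the interval. Thus the continuous function $e-u/16$
starts at zero and increases wherever it is negative. It is therefore
nonnegative on $[0,t_1]$.

\medskip
\noindent\emph{Step 3: The free energy at $t_1$.}
By \eqref{eq:second-law}, \eqref{eq:transport}, and $\xi(1,1)\leq2$, we have
$T(t_1)u_1^2\leq e(t_1)\leq2u_1$. Hence $T(t_1)\leq2/u_1$. Let $t_0$ be the last
time before $t_1$ at which $u$ equals $u_0=u_1/64$. Then $S\geq u_0^2$ on
$[t_0,t_1]$. Applying \eqref{eq:parts} on this interval with $m=u_0^2$, and then
Step~2, we obtain
\[
 \mathcal F(t_1)\geq e(t_0)-T(t_1)u_0^2
 \geq\frac{u_0}{16}-\frac{u_0}{32}=\frac{u_1}{2048}\geq10^{-4}\sqrt\ell.
\]
Finally, $e(t)\geq\mathcal F(t)\geq\mathcal F(t_1)$ by Step~1.
\end{proof}

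\section{The barrier}\label{sec:barrier}

Propositions~\ref{prop:exclusion} and~\ref{prop:energy} give contradictory bounds
on the total energy at any time when $\E B(\sigma(t))=N$. We use this to prove an
explicit form of Theorem~\ref{thm:main}.

\subsection{The two energies}

\begin{theorem}\label{thm:barrier}
Let $\ell$ be sufficiently large, let $J$ be as in \eqref{eq:parameters}, and let
$\xi\in\mathcal O_\ell$.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item We have $\ALG\geq\sqrt J/(6\ell^2)$.
 \item There exist $c>0$ and $N_0$ such that, for all $N\geq N_0$, all cooling
 schedules, and all $0\leq t\leq c\log N$,
 \[
  \E B(\sigma(t))<N,\qquad \E H(\sigma(t))\leq CN\sqrt{\ell\log\ell}.
 \]
\end{enumerate}
\end{theorem}

\begin{proof}
Part~(i) is Lemma~\ref{lem:alg} with $b=D$ and $\gamma^2=1/(\ell^4J)$.

For part~(ii), take $c$ and $N_0$ from Proposition~\ref{prop:stability}. Increase
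$N_0$ so that $N_0\geq30D$ and $N_0^{-1/2}$ is at most the constant $\delta$ of
Proposition~\ref{prop:exclusion}. The latter proposition then applies to
$X=\sigma(t)$ for every $t\leq c\log N$. Write $e_A(t)=\E A(\sigma(t))/N$ and
$e_B(t)=\E B(\sigma(t))/N$.

Suppose that $e_B(t)=1$ for some $t\leq c\log N$. By \eqref{eq:transport} with
$v=\ell^{-4}$, we have $S(t)\geq\ell^4/2>\ell/12$. Hence
$e(t)\geq10^{-4}\sqrt\ell$ by Proposition~\ref{prop:energy}. On the other hand,
$e_B(t)>1/2$, so Proposition~\ref{prop:exclusion}(ii) and \eqref{eq:P} give
\[
 e(t)\leq e_A(t)+e_B(t)+1\leq C\sqrt{\log\ell}+2.
\]
For large $\ell$, these two bounds are incompatible.

Thus $e_B$ does not take the value $1$ on $[0,c\log N]$. It vanishes at $t=0$,
and it is continuous by dominated convergence, so $e_B<1$ on this interval. The
bound on $\E H(\sigma(t))$ now follows from Proposition~\ref{prop:exclusion}(i)
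and \eqref{eq:P}.
\end{proof}

\begin{remark}
The ratio of the two energies in Theorem~\ref{thm:barrier} is at most
$C\ell^{5/2}(\log\ell)^{1/2}J^{-1/2}$. Since $\log D$ is of order $J$ and
$\log\log D$ is of order $\ell$, this ratio is at most
$(\log\log D)^3/\sqrt{\log D}$ for large $\ell$.
\end{remark}

\subsection{Proofs of the main results}\label{s:main-proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $J=\lfloor e^{\ell/4}\rfloor$, we can choose $\ell$ so large that
Theorem~\ref{thm:barrier} applies and
$C\sqrt{\ell\log\ell}+1\leq\varepsilon\sqrt J/(6\ell^2)$. Let
$\mathcal O=\mathcal O_\ell$. For $\xi\in\mathcal O$ and large $N$, every cooling
schedule satisfies $e(t)+1\leq\varepsilon\,\ALG$ for all $t\leq c\log N$. By the
variance bound in Proposition~\ref{prop:stability} and Chebyshev's inequality,
the probability in \eqref{eq:main} is at most $N^{-1/4}$.
\end{proof}

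\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
Here $\ell=1$, and $J$ is a free large parameter. Set $p=2^J$ and
\[
 \xi(q_1,q_2)=\frac1J\sum_{j=1}^J
 \bigl(q_1^{2^j}q_2^p+q_1^pq_2^{2^j}\bigr).
\]
Lemma~\ref{lem:alg} gives $\ALG\geq\sqrt J/6$.

Take $c$ from Proposition~\ref{prop:stability}, fix any schedule and any
$t\leq c\log N$, and let $X=\sigma(t)$. Exchange the two components of $g$ and of
$W$, and exchange $G_{a,b}$ with $G_{b,a}$, permuting the tensor indices
accordingly. This linear map preserves the law of $Z$. By pathwise uniqueness for
\eqref{eq:langevin}, it exchanges the two components of $X$. Hence
$\Phi_1=\Phi_2$, and by Lemma~\ref{lem:overlap} we may choose $\rho$ with
\[
 p(1-\Phi_1(\rho))=p(1-\Phi_2(\rho))=1+\log J.
\]
If $\max_s|q_s-\Phi_s(\rho)|\leq1/p$, then $\log J\leq p(1-q_s)\leq2+\log J$ for
both $s$, and so $0\leq\xi(q)\leq2/J$. For large $N$, we may therefore apply
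Proposition~\ref{prop:copies} with
\[
 V=H,\quad v=2,\quad D_s=p,\quad k=J,\quad \eta=\frac1p,\quad
 r_s=\frac1{\sqrt p},\quad \theta_s^2=\frac{2(2+\log J)}p.
\]
Since $\log(3/r_s)\leq J$, it gives $\E H(X)\leq CN\sqrt{\log\log J}$. We choose
$J$ so that $C\sqrt{\log\log J}+1\leq\varepsilon\sqrt J/6$ and conclude by
Chebyshev's inequality as before.
\end{proof}

\appendix

\section{Stability of the dynamics}\label{app:stability}

This appendix proves Proposition~\ref{prop:stability}. We compare the dynamics
with a diffusion that has additive noise and a globally Lipschitz drift, in the
spirit of \cite{HS1,Sellke}. Here $C$ may depend on $\ell$ and on the mixtures of
the summands, but not on $N$, $t$, or the schedule.

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
The field $\sigma\mapsto H(-\sigma)$ has the same law as $H$. Hence $\sigma(t)$
and $-\sigma(t)$ have the same law, and $\E\sigma(t)=0$. The rest of the proof
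has four steps.

\medskip
\noindent\emph{Step 1: Truncating the drift.}
Let $\|G\|_\op$ be the largest injective norm among the tensors in $G$. This is a
$1$-Lipschitz function of $G$ for the Euclidean norm $|G|$, and
$\E\|G\|_\op\leq C\sqrt N$ by the Sudakov--Fernique inequality. By Gaussian
concentration, $\E\|G\|_\op^4\leq CN^2$, and there is a constant $K$ such that
the closed convex set
\[
 \mathcal K=\{G:\|G\|_\op\leq K\sqrt N\}
\]
has probability at least $1-e^{-N}$.

For $y\in\Ball_N$, let
$\Gamma_s(G,y)=(I-\hat y_s\hat y_s^\top)\partial_sH(y)$, where $\partial_s$ is the
Euclidean gradient in $y_s$. On $\Sigma_N$, this equals $\nabla_sH$. The map
$\Gamma$ is linear in $G$ and polynomial in $\hat y$, and multilinearity gives
\[
 |\Gamma(G,y)|\leq C\|G\|_\op,\qquad
 |\Gamma(G,y)-\Gamma(G,y')|\leq CN^{-1/2}\|G\|_\op|y-y'|.
\]
Let $\Pi$ and $\pi$ be the nearest-point projections onto $\mathcal K$ and
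$\Ball_N$. Both are $1$-Lipschitz, and $\|G\|_\op\leq|G|$. Therefore
$(G,y)\mapsto\Gamma(\Pi G,\pi y)$ is globally $C$-Lipschitz.

\medskip
\noindent\emph{Step 2: A Lipschitz approximation.}
Set $\omega(\tau,t)=\exp(-\int_\tau^tT)$. For every schedule,
\begin{equation}\label{eq:omega}
 \int_0^tT(\tau)\omega(\tau,t)\dd\tau\leq1,\qquad
 \int_0^t2T(\tau)\omega(\tau,t)^2\dd\tau\leq1.
\end{equation}
Let $y$ be the solution of
\begin{equation}\label{eq:additive}
 y(t)=\omega(0,t)g+\int_0^t\omega(\tau,t)\Gamma(\Pi G,\pi y(\tau))\dd\tau
 +\int_0^t\omega(\tau,t)\sqrt{2T(\tau)}\dd W(\tau).
\end{equation}
Shifting $Z$ by $z$ moves $G$ and $g$ by at most $\|z\|$. It adds to $W$ a path
whose derivative has $L^2$ norm at most $\|z\|$. By \eqref{eq:omega} and the
Cauchy--Schwarz inequality, the stochastic integral then changes by at most
$\|z\|$. The shifted solution $\tilde y$ thus satisfies
\[
 |\tilde y(t)-y(t)|\leq2\|z\|
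 +C\int_0^t\bigl(\|z\|+|\tilde y(\tau)-y(\tau)|\bigr)\dd\tau.
\]
By Gr\"onwall's inequality, the map $f=\pi y(t)$ is $Ce^{Ct}$-Lipschitz in $Z$.

\medskip
\noindent\emph{Step 3: The approximation error.}
Apply variation of constants to \eqref{eq:langevin}. On the event
$\{G\in\mathcal K\}$, the process $\sigma$ satisfies \eqref{eq:additive} with an
additional term on the right side, whose components are
\[
 \omega(0,t)\bigl(\sigma_s(0)-g_s\bigr)
 +\frac1{n_s}\int_0^t\omega T\sigma_s\dd\tau
 -\int_0^t\omega\sqrt{2T}\,\hat\sigma_s\hat\sigma_s^\top\dd W_s.
\]
The first term has second moment at most $\E(|g_s|-\sqrt{n_s})^2\leq2$. By
\eqref{eq:omega}, the second has norm at most $1$, and the third has second
moment at most $1$. Minkowski's and Gr\"onwall's inequalities now give
\[
 \bigl\|(\sigma(t)-y(t))\mathbf 1_{\{G\in\mathcal K\}}\bigr\|_{L^2}\leq Ce^{Ct}.
\]
Since $|\sigma(t)-f|\leq\min\{|\sigma(t)-y(t)|,C\sqrt N\}$ and
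$\Pb(G\notin\mathcal K)\leq e^{-N}$, we conclude that
$\|\sigma(t)-f\|_{L^2}\leq Ce^{Ct}$. Choose $c>0$ so that $Ce^{Ct}\leq N^{1/4}$
for all large $N$ and all $t\leq c\log N$. Then $\sigma(t)$ is $N^{-1/2}$-stable.

\medskip
\noindent\emph{Step 4: Concentration of the energy.}
Write $H_G$ to display the dependence on the disorder. For $G,G'\in\mathcal K$
and $y,y'\in\Ball_N$, we have
\[
 |H_G(y)-H_{G'}(y')|\leq C\sqrt N\bigl(|G-G'|+|y-y'|\bigr).
\]
Hence $\psi=H_{\Pi G}(f)/N$ is $CN^{-1/4}$-Lipschitz in $Z$, and
$\Var\psi\leq CN^{-1/2}$ by the Gaussian Poincar\'e inequality. The difference
$|H(\sigma(t))/N-\psi|$ is at most $CN^{-1/2}|\sigma(t)-f|$ if $G\in\mathcal K$,
and at most $CN^{-1/2}\|G\|_\op$ otherwise. Its $L^2$ norm is therefore at most
$CN^{-1/4}$. It follows that
$\Var(H(\sigma(t))/N)\leq CN^{-1/2}\leq N^{-1/4}$ for large $N$.
\end{proof}

\section{Entropy identities}\label{app:entropy}

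\begin{proof}[Proof of Lemma~\ref{lem:identities}]
Fix $G$. The coefficients of \eqref{eq:langevin} are smooth in space, uniformly
in time, and $\Sigma_N$ is compact. The equation therefore generates a stochastic
flow of diffeomorphisms, and the derivatives of this flow and of its inverse have
moments of all orders, locally uniformly in time \cite[Chapter~4]{Kunita}. The
density $\varrho_t$ is the average over $W$ of the Jacobian of the inverse flow.
On bounded time intervals, it is thus bounded away from zero and has bounded
spatial derivatives of all orders. It solves
\[
 \partial_t\varrho=-\operatorname{div}(\varrho\nabla H)+T\Delta\varrho,
 \qquad\varrho_0=1,
\]
in integrated form, so it is also locally Lipschitz in $t$.

Let $I(t)=\int|\nabla\log\varrho_t|^2\varrho_t$. Integration by parts on
$\Sigma_N$ gives, for almost every $t$,
\begin{align*}
 \frac{\mathrm d}{\mathrm dt}\int H\varrho
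 &=\int\bigl(|\nabla H|^2+T\Delta H\bigr)\varrho,\\
 \frac{\mathrm d}{\mathrm dt}\int\varrho\log\varrho
 &=-\int(\Delta H)\varrho-TI.
\end{align*}
Since $\int(\Delta H)\varrho=-\int\nabla H\cdot\nabla\varrho$, these two
identities imply
\[
 \frac{\mathrm d}{\mathrm dt}\int H\varrho
 -T\frac{\mathrm d}{\mathrm dt}\int\varrho\log\varrho
 =\int|\nabla H-T\nabla\log\varrho|^2\varrho\geq0.
\]

It remains to average over $G$. The variables $\sup|\nabla H|^2$ and
$\sup|\Delta H|$ are integrable. Integrating the second identity in time and
using $\int\varrho_t\log\varrho_t\geq0$, we also obtain
$\int_0^tTI\dd\tau\leq t\sup|\Delta H|$. Thus every term in the first two
identities is integrable over $G$ and over bounded time intervals. Fubini's
theorem shows that $e$ and $S$ are locally absolutely continuous and satisfy
\eqref{eq:identities}.
\end{proof}

\end{document}
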